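\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Proj}{Proj}

\newcommand{\CycSp}{\mathrm{CycSp}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cat}[1]{\mathscr{#1}}

\setlist[enumerate]{leftmargin=2em, topsep=5pt, itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

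\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Chromatic vanishing and purity for TR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $T(n)$-local TR vanishes on all connective $\E_1$-rings under a connective $\E_1$-ring $R$ if and only if the $p$-completion of $R$ is $T(n-1) \oplus T(n)$-acyclic. This sharpens a theorem of Keenan--McCandless. We also answer their question about chromatic purity for TR. Purity fails at every height, but it holds for equivalences which remain equivalences on countable products, and in particular for rings of finite type. We show that such a condition on products is necessary. The proofs combine the spectrum of curves on K-theory with the purity theorem and with redshift for Lubin--Tate theory.
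\end{abstract}

\maketitle

\section{Introduction}
This note is about the extent to which the telescopic localizations of a connective ring spectrum control those of its TR. The model is the purity theorem of Land--Mathew--Meier--Tamme~\cite{LMMT24} and Clausen--Mathew--Naumann--Noel~\cite{CMNN24}: if $n \geq 1$ and $A \to B$ is a $T(n-1) \oplus T(n)$-equivalence of $\E_1$-rings, then
\[
	L_{T(n)}\K(A) \simeq L_{T(n)}\K(B).
\]
For $n \geq 2$ the same is true for TC of connective rings, and Jin~\cite{Jin26} has recently extended purity to the continuous K-theory of dualizable categories. Less is known for TR, which is an inverse limit and so interacts poorly with telescopic localization. Mathew~\cite{Mat21} showed that $T(1)$-local TR is truncating on connective algebras over a connective $K(1)$-acyclic $\E_\infty$-ring. Keenan--McCandless~\cite[Theorem A]{KM23} showed that if a connective $\E_1$-ring $R$ is acyclic for $T(0) \oplus \cdots \oplus T(n)$, that is if $L_n^{p,f}R \simeq 0$, then $L_{T(k)}\TR(R) \simeq 0$ for $1 \leq k \leq n$. In~\cite[Remark 3.10]{KM23} they ask whether $T(n)$-local TR inverts $L_n^{p,f}$-equivalences for $n \geq 2$.

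\subsection{Results}
We write $\TR$ for the integral theory and $\TR(-,p)$ for the $p$-typical one\footnote{The two are identified after $p$-completion in~\cite{KM23}. In fact the first is $p$-adically a countable product of copies of the second (Proposition~\ref{proposition:versions}). This does not affect the theorem of~\cite{KM23}, but it matters here.}. All results in this introduction hold for both. The first one gives the optimal form of the vanishing theorem.

\begin{introtheorem} \label{theorem:A}
Let $n \geq 1$ and let $R$ be a connective $\E_1$-ring. The following are equivalent:
\begin{enumerate}
	\item The $p$-completion $R^\wedge_p$ is $T(n-1) \oplus T(n)$-acyclic.
	\item $L_{T(n)}\TR(A) \simeq 0$ for every connective $\E_1$-ring $A$ which admits an $\E_1$-map from $R$.
\end{enumerate}
\end{introtheorem}

The implication from (1) to (2) comes from using the full purity theorem in the argument of~\cite{KM23}. The converse is a form of redshift which requires no commutativity. If $R$ is an $\E_\infty$-ring and $n \geq 2$, it follows from the redshift theorem~\cite{BSY22,Yua21} by taking $A = R$. For $\E_1$-rings it is necessary to allow other $A$ (Remark~\ref{remark:swindle}).

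Vanishing is the special case $B = 0$ of a statement about maps $A \to B$. We call a spectrum $X$ \emph{uniformly $E$-acyclic} if $\prod_{\N} X$ is $E$-acyclic, and we call a map a \emph{uniform $E$-equivalence} if its fiber is uniformly $E$-acyclic.

\begin{introtheorem} \label{theorem:B}
Let $n \geq 1$ and let $f : A \to B$ be a map of connective $\E_1$-rings. Then
\[
	L_{T(n)}\TR(A) \to L_{T(n)}\TR(B)
\]
is an equivalence in each of the following cases:
\begin{enumerate}
	\item The map $f$ is a uniform $T(n-1) \oplus T(n)$-equivalence.
	\item We have $n = 1$, the map $f$ is a uniform $T(1)$-equivalence, and $\pi_0 f$ is surjective with nilpotent kernel.
\end{enumerate}
\end{introtheorem}

Case (2) extends Mathew's theorem to all connective $K(1)$-acyclic $\E_1$-rings (Corollary~\ref{corollary:truncating}). Uniformity is automatic under mild finiteness assumptions, so case (1) gives the following:

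\begin{introcorollary} \label{corollary:C}
Let $n \geq 1$ and let $f : A \to B$ be a $T(n-1) \oplus T(n)$-equivalence of connective $p$-complete $\E_1$-rings. Suppose that the homotopy groups of $A/p$ and $B/p$ are finite, or that $B$ is an almost perfect $A$-module. Then $\TR(f)$ is a $T(n)$-equivalence.
\end{introcorollary}

We next show that uniformity cannot be avoided. Call a bounded below spectrum $F$ \emph{$n$-negligible} if $\TR(g)$ is a $T(n)$-equivalence for every map $g$ of connective $\E_1$-rings whose fiber is a retract of $F \otimes Y$ for some bounded below spectrum $Y$.

\begin{introtheorem} \label{theorem:D}
Let $n \geq 1$ and let $F$ be a bounded below $p$-complete spectrum. Each of the following conditions implies the next:
\begin{enumerate}
	\item $F$ is uniformly $T(n-1) \oplus T(n)$-acyclic.
	\item $F$ is $n$-negligible.
	\item $F$ is uniformly $K(n-1) \oplus T(n)$-acyclic.
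\end{enumerate}
They are equivalent if $n \leq 2$ or if $F$ is an $\mathrm{MU}$-module. For all $n$ and $F$, the spectrum $F$ is $k$-negligible for every $1 \leq k \leq n$ if and only if $L_n^{p,f}(\prod_{\N} F) \simeq 0$.
\end{introtheorem}

The last sentence is a complete answer for the range of heights considered in~\cite{KM23}. For a single height $n \geq 3$ we do not close the gap between $T(n-1)$ and $K(n-1)$ (Remark~\ref{remark:gap}). Finally, the question of~\cite{KM23} has a negative answer as posed, and the connectivity hypothesis in their theorem cannot be dropped.

\begin{introcorollary} \label{corollary:E}
\leavevmode
\begin{enumerate}
	\item There is a map $f$ of connective $\E_\infty$-rings, as highly connected as we like, which is an $L_n^{p,f}$-equivalence for every $n$ and such that $\TR(f)$ is not a $T(k)$-equivalence for any $k \geq 1$.
	\item For every $n \geq 1$, there is a bounded below $\E_1$-ring $R$ with $L_n^{p,f}R \simeq 0$ such that $L_{T(k)}\TR(R) \not\simeq 0$ for every $k \geq 1$.
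\end{enumerate}
\end{introcorollary}

\subsection{Methods}
For Theorem~\ref{theorem:B} we follow the strategy of~\cite{KM23}. McCandless~\cite{McC21} identifies $\TR(R)$ with the spectrum of curves on K-theory, so it is enough to control $\prod_i \K(R[t]/t^i)$. By a theorem of C\'ordova Fedeli~\cite{Cor23}, this product is a filtered colimit of K-theory spectra of rings whose underlying spectrum is $\prod_{\N} R$. We apply the purity theorem to these rings.

The converses rest on two observations. First, TR contains countable products of copies of THH and TC, in the sense that a $T(n)$-equivalence on TR forces \emph{uniform} $T(n)$-equivalences on THH and TC. This detects height $n$. Second, height $n-1$ is detected by one test ring, built from the endomorphisms of the residue field of Lubin--Tate theory, whose $T(n)$-local TC is nonzero by a theorem of Yuan~\cite{Yua21}. For Theorem~\ref{theorem:A}, we realize this ring as a corner of a ring under $R$. For Theorem~\ref{theorem:D}, we realize the sum of its Postnikov truncations as a retract of $F \otimes Y$.

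\section{Preliminaries on uniform acyclicity and TR}
We fix a prime $p$. For $n \geq 1$, let $V$ be a finite $p$-torsion spectrum of type $n$ with a $v_n$-self map $v$, and put $T(n) = V[v^{-1}]$. For $n = 0$, we take $V = \S$ and $v = p$, so $T(0) = \S[1/p]$, and we put $K(0) = H\mathbb{Q}$. Connective and nonconnective K-theory agree $T(n)$-locally for $n \geq 1$, and we use whichever is convenient. We need the following results from~\cite[Purity Theorem, Corollary 4.30, Lemma 2.3]{LMMT24} and~\cite{CMNN24}.

\begin{theorem} \label{theorem:purity}
Let $n \geq 1$.
\begin{enumerate}
	\item If $f$ is a $T(n-1) \oplus T(n)$-equivalence of $\E_1$-rings, then $\K(f)$ is a $T(n)$-equivalence.
	\item If $n \geq 2$, then $L_{T(n)}\K(A) \simeq L_{T(n)}\TC(\tau_{\geq 0}A)$ for every $\E_1$-ring $A$.
	\item An $\E_1$-ring is $T(n)$-acyclic if and only if it is $K(n)$-acyclic.
\end{enumerate}
\end{theorem}

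\begin{definition}
A spectrum $X$ is uniformly $E$-acyclic if $E \otimes \prod_{\N} X \simeq 0$. A map is a uniform $E$-equivalence if its fiber is uniformly $E$-acyclic.
\end{definition}

At height one this condition appears in~\cite[Theorem 3.1]{Mat21}; see also~\cite[Remark 3.3]{KM23}. The uniformly $E$-acyclic spectra form a thick subcategory. Since a sequential limit is the fiber of a self-map of a countable product, we also have:
\begin{enumerate}
	\item[$(\ast)$] If every term of a tower is a retract of one uniformly $E$-acyclic spectrum, then the limit of the tower is $E$-acyclic.
\end{enumerate}

\begin{lemma} \label{lemma:uniform}
Let $n \geq 0$ and let $X$ be a spectrum.
\begin{enumerate}
	\item $X$ is uniformly $T(n)$-acyclic if and only if each $\pi_j(V \otimes X)$ is annihilated by a power of $v$.
	\item If $X$ is bounded below and uniformly $T(n)$-acyclic, then so are $X \otimes Y$ for every bounded below spectrum $Y$, and $X_{hC_p}$ for every action of $C_p$ on $X$.
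	\item A module over a $T(n)$-acyclic $\E_1$-ring is uniformly $T(n)$-acyclic.
	\item Suppose that $X$ is $T(n)$-acyclic. Then it is uniformly so if $n = 0$ and $X$ is $p$-complete, or if $n \geq 1$ and $X/p$ is an almost perfect module over some connective $\E_1$-ring.
\end{enumerate}
\end{lemma}

\begin{proof}
A spectrum $X$ is $T(n)$-acyclic precisely if every element of $\pi_*(V \otimes X)$ is annihilated by some power of $v$. We have $\pi_j(V \otimes \prod_{\N} X) = \prod_{\N} \pi_j(V \otimes X)$, and a sequence $(x_e)_e$ with $v^e x_e \neq 0$ for all $e$ is annihilated by no power of $v$. This proves (1).

By (1), any sum of copies of a uniformly $T(n)$-acyclic spectrum is uniformly $T(n)$-acyclic. In (2), the skeleta of $Y$ and of $BC_p$ give filtrations whose stages are finite extensions of shifts of such sums. Since $X$ is bounded below, the group $\pi_j(V \otimes -)$ of the colimit is attained at a finite stage, so (2) follows from (1). Part (3) holds because a product of modules is a module.

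For $n = 0$, part (4) says that a derived $p$-complete $p$-power torsion group has bounded exponent, for which see~\cite{Bha19}. For $n \geq 1$, fix $j$ and choose a map $P \to X/p$ from a perfect module which is surjective on $\pi_j(V \otimes -)$. The module $V \otimes P$ is compact and $T(n) \otimes X/p \simeq 0$, so a power of $v$ annihilates the map $V \otimes P \to V \otimes X/p$. Hence $(\prod_{\N} X)/p$ is $T(n)$-acyclic by (1), and therefore so is $\prod_{\N} X$.
\end{proof}

We turn to TR. Following~\cite{McC21}, we put $\TR(X) = \map_{\CycSp}(\widetilde{\THH}(\S[t]), X)$ for a cyclotomic spectrum $X$. If $X$ is bounded below, then it is a genuine cyclotomic spectrum~\cite{NS18}, and $\TR(X,p)$ is the limit of the spectra $X^{C_{p^k}}$ along the restriction maps. In this case $\TC(X)$ is $p$-adically the fiber of a self-map of $\TR(X,p)$, and by~\cite[Theorem 9]{AN21} there is a cofiber sequence
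\begin{equation} \label{equation:modV}
	\TR(X,p)_{hC_p} \to \TR(X,p) \to X.
\end{equation}
The first part of the next result is well known. The second is a piece of the calculation of TR of a polynomial ring by Hesselholt--Madsen~\cite{HM04}.

\begin{proposition} \label{proposition:versions}
Let $X$ be a bounded below cyclotomic spectrum.
\begin{enumerate}
	\item There is a $p$-adic equivalence $\TR(X) \simeq \prod_{(j,p) = 1} \TR(X,p)$.
	\item The spectrum $\prod_{\N} \TR(X,p)$ is a retract of $\TR(X \otimes \THH(\S[t]), p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $\THH(\S[t]) \simeq \S \oplus \bigoplus_{m \geq 1} \Sigma^\infty_+ \T/C_m$, where $\T$ is the circle group. The cyclotomic structure at $p$ comes from the homeomorphisms $(\T/C_{pm})^{C_p} \cong \T/C_m$.

For (1), we may assume that $X$ is $p$-complete, so that $X^{tC_q} \simeq 0$ for primes $q \neq p$. The equalizer formula for mapping spectra in $\CycSp$~\cite{NS18} exhibits $\TR(X)$ as the fiber of a map
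\[
	\prod_{m \geq 1} X^{hC_m} \to \prod_{m \geq 1} (X^{tC_p})^{hC_m},
\]
whose $m$th component is the difference of the Frobenius on the factor $m$ and the canonical map on the factor $pm$. This map is a product indexed by the prime-to-$p$ part $j$ of $m$, and the fiber for $j = 1$ is $\TR(X,p)$. For a $p$-complete spectrum with $\T$-action, restriction along $C_{p^a} \subseteq C_{jp^a}$ is an equivalence on homotopy fixed points, since $j$ is invertible and $\T$ is connected. So all the factors agree.

For (2), put $W(k,m) = (X \otimes \Sigma^\infty_+ \T/C_m)^{C_{p^k}}$, so that
\[
	(X \otimes \THH(\S[t]))^{C_{p^k}} \simeq X^{C_{p^k}} \oplus \bigoplus_{m \geq 1} W(k,m).
\]
The restriction map carries $W(k,m)$ to $W(k-1,m/p)$ if $p$ divides $m$, and it is zero on $W(k,m)$ otherwise (cf.~\cite[Section 7]{HM97}). Hence the terms with $m = p^{k-s}$ and $0 \leq s \leq k$ form a direct summand of the tower. This summand is the product over $s \geq 0$ of the towers $\{W(k,p^{k-s})\}_{k \geq s}$, extended by zero. Put $a = k-s$. The group $C_{p^a}$ acts trivially on $\T/C_{p^a}$, which we identify with $\T$. The projection formula, the shearing equivalence and the Adams isomorphism give
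\[
	W(k,p^a) \simeq (X^{C_{p^a}} \otimes \Sigma^\infty_+ \T)^{C_{p^s}} \simeq X^{C_{p^a}} \otimes \Sigma^\infty_+ \T/C_{p^s}.
\]
Under these equivalences the restriction map is induced by that of $X$. The limit of the $s$th tower is thus $\TR(X,p) \otimes \Sigma^\infty_+ \T/C_{p^s}$, which has $\TR(X,p)$ as a retract.
\end{proof}

\begin{corollary} \label{corollary:uniformity}
Let $n \geq 1$ and let $f$ be a map of connective $\E_1$-rings. Consider the conditions:
\begin{enumerate}
	\item $\TR(f[t],p)$ is a $T(n)$-equivalence.
	\item $\TR(f)$ is a $T(n)$-equivalence.
	\item $\TR(f,p)$ is a uniform $T(n)$-equivalence.
	\item $\THH(f)$ and $\TC(f)$ are uniform $T(n)$-equivalences.
\end{enumerate}
Then $(1) \Rightarrow (2) \Leftrightarrow (3) \Rightarrow (4)$.
\end{corollary}

\begin{proof}
Let $X = \fib \THH(f)$. Proposition~\ref{proposition:versions} gives $(1) \Rightarrow (3)$ and $(2) \Leftrightarrow (3)$. If $\TR(X,p)$ is uniformly $T(n)$-acyclic, then so is $\TC(X)$ by thickness, and so is $X$ by~\eqref{equation:modV} and Lemma~\ref{lemma:uniform}(2).
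\end{proof}

\begin{remark} \label{remark:typical}
By Corollary~\ref{corollary:uniformity}, every map inverted by $L_{T(n)}\TR$ is inverted by $L_{T(n)}\TR(-,p)$. The converse holds for classes of maps which are stable under $f \mapsto f[t]$. In particular, condition (2) of Theorem~\ref{theorem:A} and the notion of an $n$-negligible spectrum are unchanged if we use $p$-typical TR. It therefore suffices to prove Theorems~\ref{theorem:A}, \ref{theorem:B} and~\ref{theorem:D} for integral TR.
\end{remark}

\section{Chromatic purity results}
In this section we prove Theorem~\ref{theorem:B} and draw its consequences. For a connective $\E_1$-ring $R$, there is a natural equivalence
\begin{equation} \label{equation:curves}
	\TR(R) \simeq \varprojlim_i \Omega \tilde{\K}(R[t]/t^i)
\end{equation}
by~\cite[Corollary 4.2.5]{McC21}, where $\tilde{\K}(R[t]/t^i)$ is the fiber of $\K(R[t]/t^i) \to \K(R)$. The main step is the following relative version of~\cite[Proposition 3.2]{KM23}.

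\begin{proposition} \label{proposition:products}
If $f : A \to B$ satisfies either hypothesis of Theorem~\ref{theorem:B}, then
\[
	\prod_{i \geq 1} \K(A[t]/t^i) \to \prod_{i \geq 1} \K(B[t]/t^i)
\]
is a $T(n)$-equivalence.
\end{proposition}

For the second hypothesis we need a lemma, which is a variant of the truncating property of $T(1)$-local K-theory in~\cite{LMMT24}.

\begin{lemma} \label{lemma:height_one}
Let $g : A \to B$ be a $T(1)$-equivalence of connective $\E_1$-rings such that $\pi_0 g$ is surjective with nilpotent kernel. Then $\K(g)$ is a $T(1)$-equivalence.
\end{lemma}

\begin{proof}
Let $F$ be the fiber of $g$, and put $A' = A[1/p] \times_{B[1/p]} B$. The fiber of $A' \to B$ is the connective spectrum $F[1/p]$. The map $A \to A'$ has the same fiber as $F \to F[1/p]$, so it is a $T(0) \oplus T(1)$-equivalence. By Theorem~\ref{theorem:purity}(1), it induces an equivalence on $T(1)$-local K-theory.

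The kernel $J$ of the surjection $\pi_0 A' \to \pi_0 B$ is the image of $\pi_0 F[1/p]$. The ring $\pi_0 A'$ acts on $\pi_0 F[1/p]$ through $\pi_0 A[1/p]$, where $J$ lands in the nilpotent ideal $(\ker \pi_0 g)[1/p]$. So $J$ is nilpotent. By the Dundas--Goodwillie--McCarthy theorem~\cite{DGM13}, the map $A' \to B$ has the same relative K-theory and relative TC. The latter vanishes modulo $p$, because $A' \to B$ is an equivalence modulo $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:products}]
Let $(S_i)_{i \geq 1}$ be a sequence of connective $\E_1$-rings, and let $\cat{A} = \prod_i \Proj^\omega_{S_i}$ be the product of the additive $\infty$-categories of finitely generated projective modules. Write $\K^\oplus$ for the group completion of the core of an additive $\infty$-category. The functor $\K^\oplus$ preserves products by~\cite[Corollary 2.11.1]{Cor23}, and $\K^\oplus(\Proj^\omega_S) \simeq \K(S)$ for connective $S$ by the theorem of the weighted heart~\cite{Fon18,HS21}. Thus $\K^\oplus(\cat{A}) \simeq \prod_i \K(S_i)$.

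For a sequence $r = (r_i)$ of positive integers, let $\cat{A}_r \subseteq \cat{A}$ be the full subcategory of retracts of finite sums of copies of the object $(S_i^{\oplus r_i})_i$. The endomorphism ring of this object is the product of matrix rings $S_r = \prod_i M_{r_i}(S_i)$, so $\cat{A}_r \simeq \Proj^\omega_{S_r}$. The $\infty$-category $\cat{A}$ is the filtered union of the $\cat{A}_r$, and $\K^\oplus$ preserves filtered colimits. We obtain an equivalence
\[
	\varinjlim_r \K\Big( \prod_{i \geq 1} M_{r_i}(S_i) \Big) \simeq \prod_{i \geq 1} \K(S_i),
\]
which is natural in the sequence $(S_i)$. It therefore suffices to prove that each of the maps
\[
	g_r : \prod_{i \geq 1} M_{r_i}(A[t]/t^i) \to \prod_{i \geq 1} M_{r_i}(B[t]/t^i)
\]
induces an equivalence on $T(n)$-local K-theory. The fiber of $g_r$ is a countable product of copies of $\fib(f)$. Under hypothesis (1), the map $g_r$ is thus a $T(n-1) \oplus T(n)$-equivalence, and Theorem~\ref{theorem:purity}(1) applies. Under hypothesis (2), it is a $T(1)$-equivalence which is surjective on $\pi_0$. If the $N$th power of $\ker \pi_0 f$ is zero, then so is the $N$th power of $\ker \pi_0 g_r$, and Lemma~\ref{lemma:height_one} applies.
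\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:B}]
The spectrum $\prod_i \tilde{\K}(R[t]/t^i)$ is a natural retract of $\prod_i \K(R[t]/t^i)$. By~\eqref{equation:curves}, the spectrum $\Sigma\TR(R)$ is the fiber of a natural self-map of this retract. Now apply Proposition~\ref{proposition:products}.
\end{proof}

We now record some consequences. The first is one implication of Theorem~\ref{theorem:A}.

\begin{corollary} \label{corollary:vanishing}
Let $n \geq 1$ and let $R \to A$ be a map of connective $\E_1$-rings. If $R^\wedge_p$ is $T(n-1) \oplus T(n)$-acyclic, then $L_{T(n)}\TR(A) \simeq 0$.
\end{corollary}

\begin{proof}
The map $A \to A^\wedge_p$ is an equivalence modulo $p$ on THH, and hence on TR. The ring $A^\wedge_p$ is an $R^\wedge_p$-module, so Theorem~\ref{theorem:B} applies to $A^\wedge_p \to 0$ by Lemma~\ref{lemma:uniform}(3).
\end{proof}

\begin{example}
Give the connective Morava K-theory $k(m)$, $m \geq 1$, any $\E_1$-ring structure. It is $T(j)$-acyclic for $j \neq m$, so $L_{T(n)}\TR(k(m)) \simeq 0$ for all $n \geq 1$ other than $m$ and $m+1$. The range $n < m$ is~\cite[Corollary C]{KM23}. For redshift at height $m+1$, see~\cite{AHW24}.
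\end{example}

\begin{proof}[Proof of Corollary~\ref{corollary:C}]
The fiber $F$ of $f$ is $p$-complete, and $F/p$ is almost perfect over $\S$ in the first case and over $A$ in the second. So $f$ is a uniform $T(n-1) \oplus T(n)$-equivalence by Lemma~\ref{lemma:uniform}(4).
\end{proof}

\begin{corollary} \label{corollary:truncating}
If $R$ is a connective $K(1)$-acyclic $\E_1$-ring, then $L_{T(1)}\TR(R) \simeq L_{T(1)}\TR(\pi_0 R)$.
\end{corollary}

\begin{proof}
The fiber of $R \to \pi_0 R$ is a module over the $T(1)$-acyclic ring $R$. Apply Lemma~\ref{lemma:uniform}(3) and case (2) of Theorem~\ref{theorem:B}.
\end{proof}

\section{Chromatic nonvanishing results}
It remains to prove the converse in Theorem~\ref{theorem:A}, together with Theorem~\ref{theorem:D} and Corollary~\ref{corollary:E}. To detect height $n$, we use the following standard fact. If $M$ is an $R$-bimodule, then the weight one summand of THH of the trivial square-zero extension $R \oplus M$ is $\Sigma^\infty_+ \T \otimes \THH(R;M)$. In particular,
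\begin{equation} \label{equation:retract}
	\THH(R;M) \text{ is a retract of } \fib\big(\THH(R \oplus M) \to \THH(R)\big).
\end{equation}
To detect height $m = n-1$, we use the following rings.

\begin{construction}
For $m \geq 0$, we define a connective $\E_1$-ring $B = B(m)$ and a tower of $\E_1$-rings $\{B_b\}_{b \geq 1}$ under $B$. For $m = 0$, put $B = H\Z_p$ and $B_b = H\Z/p^b$. For $m \geq 1$, let $E$ be the Lubin--Tate theory of the Honda formal group of height $m$ over $\F_p$, and let $\kappa = E/(p, u_1, \ldots, u_{m-1})$. This is a perfect $E$-module whose underlying spectrum is a finite sum of shifts of $K(m)$. By~\cite{Ang08}, we may give $\kappa$ the structure of an $\E_1$-algebra over $E$, with $\pi_*\kappa = \F_p[u^{\pm 1}]$ and $|u| = 2$. Put
\[
	B = \tau_{\geq 0}\End_E(\kappa), \qquad B_b = \tau_{\leq 2b} B.
\]
Left multiplication gives a map of $\E_1$-rings $\kappa \to \End_E(\kappa)$, and hence a map $\tau_{\geq 0}\kappa \to B$.
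\end{construction}

\begin{lemma} \label{lemma:test}
For $B = B(m)$, the map $\TC(B) \to \varprojlim_b \TC(B_b)$ is a $p$-adic equivalence, and $L_{T(m+1)}\TC(B) \not\simeq 0$.
\end{lemma}

\begin{proof}
Let $m = 0$. By~\cite[Theorem C]{HM97}, the map in question is a $p$-adic equivalence, and $\K(\Z_p)^\wedge_p$ is the connective cover of $\TC(\Z_p)^\wedge_p$. An embedding $\Z_p \subseteq \mathbb{C}$ gives a ring map $\K(\Z_p) \to \mathrm{KU}$, so $L_{T(1)}\K(\Z_p) \not\simeq 0$.

Let $m \geq 1$. The first claim holds because the connectivity of $\TC(B)^\wedge_p \to \TC(B_b)^\wedge_p$ tends to infinity with $b$. The thick subcategory of $\Perf_E$ generated by $\kappa$ gives a localization sequence
\[
	\K(\End_E(\kappa)) \to \K(E) \to \K(E'),
\]
where $E'$ is the localization of $E$ away from the ideal $(p, u_1, \ldots, u_{m-1})$. We have $E' \simeq L_{m-1}E$ (see~\cite{GM95}), so $E'$ is $K(m) \oplus K(m+1)$-acyclic. By Theorem~\ref{theorem:purity}, we get $L_{T(m+1)}\K(E') \simeq 0$ and
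\[
	L_{T(m+1)}\TC(B) \simeq L_{T(m+1)}\K(\End_E(\kappa)) \simeq L_{T(m+1)}\K(E).
\]
The last term is nonzero by~\cite[Theorem A]{Yua21}.
\end{proof}

A ring of height $m$ need not admit a ring map to $B(m)$. It does admit a unital map of spectra, and this will be enough.

\begin{lemma} \label{lemma:functional}
Let $m \geq 0$ and let $R$ be a connective $\E_1$-ring such that $R^\wedge_p$ is not $T(m)$-acyclic. Then there is a map of spectra $\lambda : R \to B(m)$ with $\lambda(1) = 1$.
\end{lemma}

\begin{proof}
Let $m \geq 1$. The ring $\kappa \otimes R$ is nonzero by Theorem~\ref{theorem:purity}(3), so its unit is nonzero. Since $\pi_*\kappa$ is a graded field, there is a $\kappa$-linear map $\kappa \otimes R \to \kappa$ which sends $1$ to $1$. The composite $R \to \kappa \otimes R \to \kappa \to \End_E(\kappa)$ lifts to the connective cover.

Let $m = 0$. Suppose that $p^{b-1} = p^b x$ for some $b \geq 1$ and $x \in \pi_0 R$. The element $1 - px$ acts invertibly on $R/p$, hence on $R^\wedge_p$. So $p^{b-1} = 0$ in $\pi_0 R^\wedge_p$, contrary to our assumption. Thus $1$ has order $p^b$ in $\pi_0(R)/p^b$ for every $b$. As $\Z/p^b$ is self-injective, there is an additive map $\pi_0 R \to \Z/p^b$ which sends $1$ to $1$. The sets of such maps form a tower of nonempty compact Hausdorff spaces. A point of its limit is an additive map $\pi_0 R \to \Z_p$ which sends $1$ to $1$, and this gives $\lambda$.
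\end{proof}

The next result is a variant of the Calkin construction which stays within connective rings.

\begin{proposition} \label{proposition:corner}
Let $R$ and $B$ be connective $\E_1$-rings, and let $\lambda : R \to B$ be a map of spectra with $\lambda(1) = 1$. Then there are maps of connective $\E_1$-rings $R \to A \to A'$ and an exact sequence of stable $\infty$-categories
\[
	\Perf_B \to \Perf_A \to \Perf_{A'}.
\]
\end{proposition}

\begin{proof}
Consider the $R$-$B$-bimodule $W = R \otimes B$, and put $A = \tau_{\geq 0}\End_B(W)$. Since $R$ is connective, its action on $W$ gives a map of $\E_1$-rings $R \to A$. The composite
\[
	B \to R \otimes B \xrightarrow{\lambda \otimes \mathrm{id}} B \otimes B \to B
\]
is the identity, so $B$ is a retract of $W$ as a right $B$-module. The functor $\tau_{\geq 0}\map_B(W,-)$ identifies the additive $\infty$-category of retracts of finite sums of copies of $W$ with $\Proj^\omega_A$. It sends $B$ to a retract $P$ of $A$ with $\End_A(P) \simeq B$. So the thick subcategory of $\Perf_A$ generated by $P$ is $\Perf_B$. The idempotent completion of the quotient is $\Perf_{A'}$, where $A'$ is the endomorphism ring of the image of $A$. There is a cofiber sequence
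\[
	\map_A(P,A) \otimes_B P \to A \to A'.
\]
Both $P$ and $\map_A(P,A)$ are retracts of $A$ as spectra, and $B$ is connective. Hence $A'$ is connective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:A}]
Corollary~\ref{corollary:vanishing} shows that (1) implies (2). Assume (2). By Corollary~\ref{corollary:uniformity}, the spectra $\THH(A)$ and $\TC(A)$ are $T(n)$-acyclic for every connective $A$ under $R$. Taking $A = R \oplus (R \otimes R)$ and using~\eqref{equation:retract}, we find that $\THH(R; R \otimes R) \simeq R$ is $T(n)$-acyclic. Hence so is $R^\wedge_p$.

Suppose that $R^\wedge_p$ is not $T(n-1)$-acyclic, and let $B = B(n-1)$. Lemma~\ref{lemma:functional} and Proposition~\ref{proposition:corner} give a fiber sequence
\[
	\TC(B) \to \TC(A) \to \TC(A')
\]
in which $A$ and $A'$ are connective rings under $R$. Then $\TC(B)$ is $T(n)$-acyclic, which contradicts Lemma~\ref{lemma:test}.
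\end{proof}

\begin{remark} \label{remark:swindle}
The vanishing of $\TR(R)$ alone says nothing about the height of an $\E_1$-ring $R$. The connective ring $R = \End(\bigoplus_{\N} \S)$ has $\THH(R) \simeq 0$ by the Eilenberg swindle. It has $\S$ as a retract, so it is not acyclic at any height.
\end{remark}

For Theorem~\ref{theorem:D}, the role of Lemma~\ref{lemma:functional} is played by the following result. The point is that $j$ does not depend on $b$.

\begin{lemma} \label{lemma:retracts}
Let $m \geq 0$ and $B = B(m)$. Let $F$ be a bounded below $p$-complete spectrum which is not uniformly $K(m)$-acyclic. Then there is an integer $j$ such that $\Sigma^j B_b$ is a retract of $B_b \otimes F$ for all sufficiently large $b$.
\end{lemma}

\begin{proof}
Tensoring with a bounded below spectrum of finite type preserves products and sequential limits of uniformly bounded below spectra. We use this for $H\Z$ and for $\tau_{\geq 0}\kappa$.

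Let $m = 0$. The spectrum $\prod_{\N}(H\Z \otimes F) \simeq H\Z \otimes \prod_{\N} F$ is rationally nontrivial, so some group $G = H_j(F;\Z)$ is not annihilated by a power of $p$. The spectrum $H\Z \otimes F$ is $p$-complete, so $G$ is derived $p$-complete. If $p^{b-1}G = p^b G$, then this group is derived $p$-complete and $p$-divisible, hence zero, which is impossible. So $G/p^b \subseteq \pi_j(B_b \otimes F)$ contains an element of order $p^b$ for every $b$. This element generates a direct summand of the $\Z/p^b$-module $\pi_j(B_b \otimes F)$. The claim follows because $B_b \otimes F$ is a sum of Eilenberg--MacLane spectra.

Let $m \geq 1$. Put $k = \tau_{\geq 0}\kappa$ and $N = \pi_*(k \otimes F)$, which is a bounded below graded $\F_p[u]$-module. Since $\pi_*(\kappa \otimes \prod_{\N} F) \cong (\prod_{\N} N)[u^{-1}]$ is nonzero, some $N_j$ is not annihilated by a power of $u$. Choose $j$ minimal with this property, and let $b$ be so large that $u^{b+1} N_{j-2} = 0$. Choose $x \in N_j$ with $u^b x \neq 0$, and a linear form $\phi : N_{j+2b} \to \F_p$ with $\phi(u^b x) = 1$. Define a map
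\[
	N \to \Sigma^j \F_p[u]/u^{b+1}
\]
by $y \mapsto \phi(u^{b-i}y)u^i$ for $y \in N_{j+2i}$ with $0 \leq i \leq b$, and by zero in all other degrees. It is $\F_p[u]$-linear by the choice of $b$, and it sends $x$ to $1$. As $\F_p[u]$ has global dimension one, it is induced by a map of $k$-modules $k \otimes F \to \Sigma^j \tau_{\leq 2b} k$. Composing with $\tau_{\leq 2b} k \to B_b$ and extending scalars, we get a map of $B_b$-modules $B_b \otimes F \to \Sigma^j B_b$ which sends the image of $x$ to $1$. The image of $x$ therefore defines a section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:D}]
Condition (1) implies (2) by Lemma~\ref{lemma:uniform}(2) and Theorem~\ref{theorem:B}. Assume (2), and choose $c$ such that $\Sigma^c F$ is connective. The map $\S \oplus \Sigma^c F \to \S$ induces a $T(n)$-equivalence on TR. So $F$ is uniformly $T(n)$-acyclic by Corollary~\ref{corollary:uniformity} and~\eqref{equation:retract}.

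Suppose that $F$ is not uniformly $K(n-1)$-acyclic, and let $B = B(n-1)$. By Lemma~\ref{lemma:retracts}, there are $j$ and $b_0$ such that $I = \bigoplus_{b \geq b_0} B_b$ is a retract of $F \otimes \Sigma^{-j} I$. Define
\[
	A = \varinjlim_b \big( \S \times B_{b_0} \times \cdots \times B_b \big),
\]
where each transition map is the identity on the old factors and is the projection to $\S$ followed by the unit on the new one. The projection $g : A \to \S$ is a map of connective $\E_1$-rings with fiber $I$, so $\TR(g)$ is a $T(n)$-equivalence. By Corollary~\ref{corollary:uniformity}, the fiber $\Phi$ of $\TC(g)$ is uniformly $T(n)$-acyclic. For each $b \geq b_0$, the ring $A$ splits as a product $A^{(b)} \times B_b$ in such a way that $g$ factors through $A^{(b)}$. Hence $\TC(B_b)$ is a retract of $\Phi$. By $(\ast)$, the spectrum $\varprojlim_b \TC(B_b)$ is $T(n)$-acyclic, which contradicts Lemma~\ref{lemma:test}. This proves (3).

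The spectra $T(m)$ and $K(m)$ have the same $p$-local acyclics for $m = 0$, and also for $m = 1$ by~\cite{Mah81,Mil81}. They have the same acyclic $\mathrm{MU}$-modules for every $m$ (see~\cite{Hov95}). Applying this to $\prod_{\N} F$ shows that (3) implies (1) in the stated cases. Finally, if $F$ is $k$-negligible for every $1 \leq k \leq n$, then (3) shows that $\prod_{\N} F$ is acyclic for $K(0)$ and for $T(1), \ldots, T(n)$, so $L_n^{p,f}(\prod_{\N} F) \simeq 0$. The converse follows from the implication from (1) to (2).
\end{proof}

\begin{example}
Uniformity is needed at each of the two heights separately. For $m \geq 1$, the spectrum $F = \bigoplus_b \tau_{\leq b} k(m)$ is $T(j)$-acyclic for every $j$. It is uniformly so for $j \neq m$, because it is a $k(m)$-module. By $(\ast)$, it is not uniformly $K(m)$-acyclic. Hence $F$ is neither $m$-negligible nor $(m+1)$-negligible.
\end{example}

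\begin{proof}[Proof of Corollary~\ref{corollary:E}]
Let $c \geq 1$ and $F = \Sigma^c \bigoplus_{b \geq 0} \tau_{\leq b}(\S/p)$. Each summand is bounded and $p$-torsion, so $F$ is $T(k)$-acyclic for every $k \geq 0$. For $k \geq 1$, the spectrum $\S/p = \varprojlim_b \tau_{\leq b}(\S/p)$ is not $T(k)$-acyclic, so $F$ is not uniformly $T(k)$-acyclic by $(\ast)$. Put $A = (\S \oplus F)[t]$, and let $f : A \to \S[t]$ be the projection. This is a map of $\E_\infty$-rings with $c$-connective fiber, and it is an $L_n^{p,f}$-equivalence for every $n$.

If $\TR(f)$ or $\TR(f,p)$ were a $T(k)$-equivalence, then $\THH(\S \oplus F) \to \THH(\S)$ would be a uniform $T(k)$-equivalence by Corollary~\ref{corollary:uniformity}. By~\eqref{equation:retract}, the spectrum $F$ would then be uniformly $T(k)$-acyclic. This proves (1).

For (2), let $W$ be a finite $p$-torsion spectrum of type $n+1$, and put $R = \End(W) \otimes A$. This ring is bounded below and $L_n^{p,f}$-acyclic. For every $\E_1$-ring $S$, there is a natural exact sequence
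\[
	\Perf_{\End(W) \otimes S} \to \Perf_S \to \Perf_{L_n^{p,f}S}.
\]
Since $f$ is an $L_n^{p,f}$-equivalence, the maps $\THH(\End(W) \otimes f)$ and $\THH(f)$ have the same fiber, which is a bounded below cyclotomic spectrum. As $f$ admits a section, this fiber is a retract of $\THH(R)$. Hence the fiber of $\TR(f)$ is a retract of $\TR(R)$, and likewise in the $p$-typical case. Now apply (1).
\end{proof}

\begin{remark} \label{remark:gap}
For $n \geq 3$, the telescope conjecture fails at height $n-1$ by~\cite{BHLS23}, and we do not know whether either implication of Theorem~\ref{theorem:D} can be reversed for general $F$. The corresponding problem already arises for K-theory: we do not know whether $L_{T(n)}\K$ inverts every $K(n-1) \oplus T(n)$-equivalence of $\E_1$-rings. This issue does not arise in Theorem~\ref{theorem:A}, because $K(n-1)$ and $T(n-1)$ have the same acyclic rings.
\end{remark}

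\end{document}
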